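\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\mc}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{\mc O}}

\title{Classical Simulation of Lattice Electrons with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of computing thermal properties of lattice electrons that interact through the Coulomb potential $1/|x-y|$. The known polynomial-time guarantees for weakly interacting fermions need a summable interaction. For $N$ modes in a cube, this limits the Coulomb coupling to $\lambda\lesssim N^{-2/3}$. We remove the dependence on $N$. At any fixed temperature, a classical randomized algorithm estimates the free energy per mode and few-body expectations to error $\eps$ with $\tO(N^4+N^2\eps^{-2})$ operations, whenever $\lambda\le c/\log(1/\eps)$. In particular, the partition function can be approximated to inverse-polynomial relative error for $\lambda\lesssim1/\log N$. The geometry is arbitrary, and no symmetry or absence of a sign problem is assumed. The main technical step is a sub-Gaussian bound on the electric potential in the interacting Gibbs state, which holds uniformly in the volume and follows from a maximum principle.
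\end{abstract}

\section{Introduction}

Computing thermal properties of interacting fermions is a basic task of electronic structure theory. It is also a standard candidate for quantum advantage, because Monte Carlo methods suffer from the sign problem~\cite{TW05}. At weak coupling the picture has recently become clear: at any fixed temperature, such systems can be simulated in polynomial time on a quantum computer~\cite{TZ25,SMBB25}, and also on a classical one~\cite{CRC25,HZL26}.

These results leave out the interaction that electrons actually have. Consider a set $\Omega$ of $N$ fermionic modes with positions $x_a\in\Z^3$, annihilation operators $\psi_a$ and occupation numbers $n_a=\psi_a^*\psi_a$. The electronic Hamiltonian is
\begin{equation}\label{eq:H}\tag{$\msf{eH}$}
\msf H=\sum_{a,b}h^0_{ab}\,\psi_a^*\psi_b+\frac\lambda2\sum_{a\ne b}v_{ab}\,(n_a-z_a)(n_b-z_b)\,,\qquad
v_{ab}=\frac{\mathbf 1\{x_a\ne x_b\}}{|x_a-x_b|}+v'_{ab}\,.
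\end{equation}
Here $h^0$ contains the hopping and the external potential, $z$ is the charge of the ions, $\lambda\ge0$ is the coupling, and $v'$ is a summable correction such as a Hubbard term.

The most general of the results above, due to Chen et al.~\cite{CRC25}, requires $\lambda\max_a\sum_b|v_{ab}|$ to be below a constant. In a cube this quantity is of order $\lambda N^{2/3}$, so the sample may be no larger than the Debye screening length $\lambda^{-1/2}$. The known high-temperature algorithms for long-range spin systems have the same kind of restriction~\cite{SSA25,PZC26}. Putterman, Zlokapa and Cotler~\cite{PZC26} name electronic structure Hamiltonians with a $1/r$ potential in their list of open directions, and Han, Zhao and Liu~\cite{HZL26} also leave long-range interactions open. A power series in $\lambda$ is unlikely to help. It treats $\lambda$ and $-\lambda$ alike, and an attractive gas is expected to clump once $|\lambda|\gg N^{-2/3}$.

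This leads to the following question. \textbf{Can weakly coupled Coulomb matter be simulated in polynomial time when the sample is much larger than its screening length?}

We show that it can, on a classical computer and up to an error that is exponentially small in $1/\lambda$. The proof separates two tasks. First, we use repulsion and the positivity of the Gibbs state to show, without any expansion, that the electric potential stays close to its mean-field value. Second, we write Schwinger--Dyson equations for the moments of that potential and solve them by a short random walk. The first step bounds every term that the second step discards, so no series has to converge.

\subsection{Contributions and Organization}

\paragraph{Control of the potential.}
Theorem~\ref{thm:subgauss} shows that the potential is sub-Gaussian at scale $\sqrt\lambda$ around the Hartree solution, for all $\lambda$ below a constant and for every $N$. We insert a test charge and optimize over its position and size. In the resulting Gibbs state the potential is concentrated at that position, and its mean is maximal there. This is incompatible with the maximum principle unless the claimed bound holds.

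\paragraph{Algorithm.}
Theorem~\ref{thm:main} gives error $\eps$ for the free energy per mode and for few-body expectations when $\lambda\le c/\log(1/\eps)$, with $c$ independent of $N$. For inverse-polynomial relative error in the partition function, the admissible coupling rises from $N^{-2/3}$ to $1/\log N$; see Table~\ref{tab}. We do \emph{not} obtain arbitrary precision at a fixed coupling. This and the other limitations are stated in \S\ref{sec:main}.

The setting is described in \S\ref{sec:background}, and the estimates behind the algorithm are stated in \S\ref{sec:ingredients}. All proofs are in the appendices.

\subsection{Related Work}

\paragraph{Algorithms for fermions.}
The closest work is~\cite{CRC25}, which samples a convergent cumulant expansion. The quantum Gibbs samplers of~\cite{TZ25,SMBB25} and the classical sampler of~\cite{HZL26} treat local or quasi-local interactions. Attractive models with Kramers symmetry are treated in~\cite{RTPZ26}. Becker, Rouz\'e and Salzmann~\cite{BRS26} give a quantum algorithm for trapped, distinguishable Coulomb particles in the continuum; their bound on the spectral gap is independent of the particle number for weak truncated interactions. Diagrammatic Monte Carlo has polynomial cost under convergence and sampling assumptions~\cite{RPS17}, and in practice it is applied to the electron gas with screened interaction lines~\cite{CH18}.

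\paragraph{Screening.}
Debye screening for classical systems was proved by cluster expansions in~\cite{BF80,Imb83}, and screening in finite-temperature Hartree theory is analysed in~\cite{Lev18}. Quantum fluctuations spoil exponential screening, because the time-dependent part of the potential is not screened~\cite{BK94,BM99}. For classical Coulomb gases, a maximum principle appears in~\cite{Tho25} and exponential moments of the potential are bounded in~\cite{CoH25}.

\paragraph{Schwinger--Dyson equations.}
Closing these equations with an a priori concentration bound is a standard method for random matrices; see~\cite{BG13}. Solving them by a random walk was proposed by Buividovich~\cite{Bui11}, and is an instance of the Ulam--von Neumann method~\cite{FL50}. The gauge transformation that separates the static part of the auxiliary field is also standard in physics; see~\cite{KG96}.

\section{Background and Notation}\label{sec:background}

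We make three assumptions on~\eqref{eq:H}, with fixed parameters $q,r,J\ge1$ and $\zeta>0$.

\begin{assumption}\label{as:hop}
Each site carries at most $q$ modes. The matrix $h^0$ is Hermitian, $\|h^0\|\le J$, and $h^0_{ab}=0$ if $|x_a-x_b|>r$.
\end{assumption}
\begin{assumption}\label{as:int}
The matrix $v'$ is real and symmetric, and $\sum_b|v'_{ab}|\le J$ for all $a$.
\end{assumption}
\begin{assumption}\label{as:ions}
The ionic charges satisfy $\zeta\le z_a\le1-\zeta$.
\end{assumption}

We also fix an integer $\ell\ge1$. An \emph{observable} is a product $O=\psi_{a_1}^*\cdots\psi_{a_l}^*\psi_{b_1}\cdots\psi_{b_l}$ with $l\le\ell$, where the modes may be arbitrarily far apart. The letters $C$ and $c$ denote positive constants that depend only on $q,r,J,\zeta,\ell$ and the inverse temperature $\beta$. After rescaling $h^0$ and $\lambda$, we take $\beta=1$. We assume $0<\lambda\le1$.

We write $\D\Gamma(h)=\sum h_{ab}\psi_a^*\psi_b$ and $f(E)=(1+e^E)^{-1}$. Vectors indexed by $\Omega$ are identified with diagonal matrices, and $|\cdot|_p$ is the $\ell^p$ norm. Running times count arithmetic operations on real numbers. Elementary functions and uniform random numbers have unit cost, diagonalizing a Hermitian matrix costs $\tO(N^3)$, and $\tO$ hides powers of $\log(N/\eps)$.

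We use H\"older's inequality for Schatten norms, the convexity of $A\mapsto\log\tr e^A$ on Hermitian matrices, and the inequality~\cite[Theorem IX.3.1]{Bha97}
\begin{equation}\label{eq:re}
\|e^A\|_p\le\|e^{(A+A^*)/2}\|_p\qquad\text{for every square matrix $A$ and } 1\le p\le\infty\,.
\end{equation}

\subsection{Centering at the Hartree Solution}

Fix a smooth radial probability density supported in $\{|x|\le1/6\}$, let $\mu$ be its convolution square, and set $g=\mu*|\cdot|^{-1}$. Then $g$ is positive definite, $-\Delta g=4\pi\mu$, and
\begin{equation}\label{eq:g}
g(x)=1/|x|\ \text{ for }|x|\ge1/3\,,\qquad|\nabla^jg(x)|\le C\,(1+|x|)^{-1-j}\ \text{ for }0\le j\le3\,.
\end{equation}
Define $V_{ab}=\lambda v_{ab}$ for $a\ne b$, and $V_{aa}=\lambda\lceil J+qg(0)\rceil$. Then
\begin{equation}\label{eq:V}
V_{ab}=\lambda g(x_a-x_b)+\lambda V'_{ab}\,,
\end{equation}
where $V'$ has absolute row sums at most $C$ and is diagonally dominant, hence positive semidefinite.

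We will also probe the potential away from the modes. Let $\mc X=\Omega\sqcup\R^3$, and extend $V$ to $\mc X$ by~\eqref{eq:V}, with $x_y=y$ for $y\in\R^3$ and with $V'$ extended by zero. This is a positive semidefinite kernel bounded by $C\lambda$. For $\rho\in\R^\Omega$, the potential $(V\rho)_y=\sum_bV_{yb}\rho_b$ is defined for all $y\in\mc X$.

\begin{definition}
A Hamiltonian is \emph{centered} if it has the form
\begin{equation}\label{eq:centered}\tag{$\msf{cH}$}
H=\D\Gamma(h)+\tfrac12\,Q\cdot VQ\,,\qquad Q_a=n_a-\nu_a\,,\qquad\nu_a=f(h)_{aa}\,,
\end{equation}
where $h$ is Hermitian, has range $r$, and satisfies $\|h\|\le C$.
\end{definition}

\begin{lemma}[Hartree Reduction]\label{lem:hartree}
For $\lambda\le c$, one can compute with $\tO(N^4)$ operations a centered Hamiltonian $H$ and a number $E_0$ such that $\|\msf H-H-E_0\|\le\eps/100$.
\end{lemma}

From now on $H$ is centered, $Z=\tr e^{-H}$, and $U=VQ$ is the operator-valued electric potential. For $u\in\R$ and $\tau\in[0,1]$, define the free propagator, the static susceptibility and the screened interaction by
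\begin{equation}\label{eq:GPW}
G_u(\tau)=\frac{e^{-\tau(h+u)}}{1+e^{-(h+u)}}\,,\qquad
\Pi_{ab}=\int_0^1G_0(\tau)_{ab}\,G_0(1-\tau)_{ba}\,\D\tau\,,\qquad
W=(I+V\Pi)^{-1}V\,.
\end{equation}
All three are $\Omega\times\Omega$ matrices. We check in \S\ref{app:free} that $\Pi\succeq0$, so that $W$ is well defined.

\subsection{The Auxiliary Field}\label{sec:aux}

Let $\chi$ be a centered Gaussian process on $[0,1]\times\mc X$ with $\E[\chi_y(\tau)\chi_{y'}(\sigma)]=(\tau\wedge\sigma)V_{yy'}$. We only ever use finitely many points of $\mc X$, so $\chi$ may be regarded as a finite-dimensional Brownian motion. Split it into the independent parts
\[
\phi=\chi(1)\,,\qquad\tilde\chi(\tau)=\chi(\tau)-\tau\phi\,.
\]
A \emph{field} is any of the random variables $\phi_y$, $\tilde\chi_y(\tau)$ or $\tilde\chi_y(\tau)-\tilde\chi_{y'}(\tau)$.

Let $\mc B$ be the set of ordered pairs $a\ne b$ with $|x_a-x_b|\le r$. Let $\mc A=\Omega\sqcup(\mc B\times[0,1])$, with the measure $\D\alpha$ given by counting and Lebesgue measure. Its total measure is at most $CN$. The fields that enter the fermionic weight are
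\[
\xi_a=\phi_a\quad\text{(mode fields)}\,,\qquad\xi_{(a,b,\tau)}=\tilde\chi_a(\tau)-\tilde\chi_b(\tau)\quad\text{(bond fields)}\,.
\]
Define the matrix $\Theta(\tau)$ by $\Theta(\tau)_{aa}=\ii\xi_a$, by $\Theta(\tau)_{ab}=h_{ab}\,(e^{\ii\xi_{(a,b,\tau)}}-1)$ on $\mc B$, and by zero elsewhere. For $\sigma\le\tau$, let $\mc U(\tau,\sigma)$ be the Fock space operator that solves
\begin{equation}\label{eq:U}
\partial_\tau\,\mc U(\tau,\sigma)=-\bigl[\D\Gamma(h+\Theta(\tau))-\ii\,\phi\cdot\nu\bigr]\,\mc U(\tau,\sigma)\,,\qquad\mc U(\sigma,\sigma)=I\,.
\end{equation}
The Hubbard--Stratonovich formula, which we derive in \S\ref{app:moments}, states that $\E\,\mc U(1,0)=e^{-H}$. We set
\[
D=\tr\mc U(1,0)\,,\qquad\langle F\rangle=Z^{-1}\,\E[FD]\,,
\]
so that $\langle1\rangle=1$. The weight $D$ is complex, and $\langle\cdot\rangle$ is not a probability measure. We view $D$ as a function of $(\xi_\alpha)_{\alpha\in\mc A}$ and write $\partial_\alpha D$ for its gradient with respect to $\D\alpha$. An \emph{insertion} is a trace
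\[
X=\tr\bigl[\mc U(1,\tau_j)\,A_j\,\mc U(\tau_j,\tau_{j-1})\cdots A_1\,\mc U(\tau_1,0)\bigr]\,,\qquad0\le\tau_1\le\dots\le\tau_j\le1\,,
\]
where $0\le j\le2\ell$ and each $A_i$ is a creation or annihilation operator. The case $j=0$ is $D$.

\begin{definition}[Mass]
A \emph{monomial} is a finite, possibly empty, product of variables $\xi_\alpha$. A \emph{polynomial of mass $m$} is a function $\mathbf E[\msf c\,M]$, where $M$ is a random monomial of bounded degree and $\msf c$ is a random complex number with $|\msf c|\le m$. Here $\mathbf E$ refers to randomness independent of $\chi$. To \emph{sample} the polynomial is to draw $(\msf c,M)$. A \emph{remainder of mass $m$} is a function $\mathbf E[\msf c\,M\,e^{\ii t\xi_\alpha}X]$, where $t\in[0,1]$, $\alpha\in\mc A$ and the insertion $X$ are random as well. In both cases, the degree refers to that of $M$.
\end{definition}

Masses add under sums and multiply under products. To sample a sum, choose a term with probability proportional to its mass and divide its coefficient by that probability. To sample a product, sample the factors independently.

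\section{Technical Ingredients}\label{sec:ingredients}

The algorithm repeatedly replaces a moment $\langle M\rangle$ by a combination of other moments. Its analysis needs (1) a bound on high moments that does not rely on an expansion, and (2) a replacement rule that reduces mass.

\subsection{A Priori Control of the Potential}

The following result is proved in \S\ref{app:subgauss}.

\begin{theorem}[Sub-Gaussian Potential]\label{thm:subgauss}
Let $H$ be centered and $\lambda\le c$. For every finitely supported $s:\mc X\to\R$,
\[
\tr\exp(-H+s\cdot U)\le Z\exp\bigl(C\sqrt\lambda\,|s|_1+C\lambda\,|s|_1^2\bigr)\,.
\]
\end{theorem}

For comparison, the operator norm of $U_a$ in a cube is of order $\lambda N^{2/3}$. Since the theorem concerns a ratio of positive traces, it is unaffected by the cancellations in $\E D$. H\"older's inequality transfers it to the complex weight (\S\ref{app:moments}).

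\begin{lemma}[Moments]\label{lem:moments}
Let $\lambda\le c$ and $k\ge1$. For all fields $\xi_0,\dots,\xi_k$, all $|t|\le1$ and every insertion $X$,
\[
\bigl|\E[\xi_1\cdots\xi_k\,e^{\ii t\xi_0}X]\bigr|\le Z\,(C\lambda k)^{k/2}\,.
\]
\end{lemma}

\subsection{Screened Schwinger--Dyson Equations}

The weight $D$ has zeros, so we do not expand its logarithm. We use instead an exact identity with a remainder, proved in \S\ref{app:expansion}.

\begin{lemma}[Expansion of the Weight]\label{lem:expansion}
There are a constant $B\ge1$ and homogeneous polynomials $P^j_\alpha$, of degree $j$ and mass $B^{j+1}$, such that for all $m\ge1$ and $\alpha\in\mc A$,
\[
\partial_\alpha D=D\sum_{j<m}P_\alpha^j+\mc R_\alpha^m\,,
\]
where $\mc R^m_\alpha$ is a remainder of degree $m$ and mass $B^{m+1}$. For $a\in\Omega$ we have $P_a^0=0$ and $P_a^1=-(\Pi\phi)_a+\hat P_a$, where $\hat P_a$ is linear in the bond fields and has mass $B^2$. Once $h$ is diagonalized, $P^j_\alpha$ and $\hat P_a$ can be sampled with $\mc O((j+1)N^2)$ and $\mc O(N^2)$ operations, respectively.
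\end{lemma}

Fix an integer $K\ge2$, which will be of order $\log(1/\eps)$. The term $-\Pi\phi$ screens the mode fields, replacing $V$ by $W$. The bond fields are not screened. Their covariance is that of dipoles and has row sums of order $\lambda\log N$. To remove the dependence on $N$, we subtract a long and weak dipole with the same moment. For $\alpha=(a,b,\tau)$, let
\[
R=2^K\,,\qquad y_{ab}=x_a+R\,(x_b-x_a)\,,\qquad\xi_\alpha^{\rm far}=R^{-1}\bigl(\tilde\chi_a(\tau)-\tilde\chi_{y_{ab}}(\tau)\bigr)\,.
\]
Define a kernel on $\mc A$ by
\[
\msf W(\alpha,\gamma)=
\begin{cases}
W_{\alpha\gamma}&\text{if }\alpha,\gamma\in\Omega\,,\\
\E[(\xi_\alpha-\xi_\alpha^{\rm far})\,\xi_\gamma]&\text{if }\alpha,\gamma\notin\Omega\,,\\
0&\text{otherwise}\,.
\end{cases}
\]

\begin{lemma}[Screening]\label{lem:screening}
Let $\lambda\le c$. Then $|\msf W(\alpha,\gamma)|\le C\lambda$. Moreover, $\int|\msf W(\alpha,\gamma)|\,\D\gamma$ is at most $C$ for $\alpha\in\Omega$, and at most $C\lambda K$ for $\alpha\notin\Omega$.
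\end{lemma}

The proof is in \S\ref{app:screening}. We can now state the rule. For a small constant $\theta$, set $\theta_\alpha=\theta$ on modes and $\theta_\alpha=\theta^2$ on bonds, and let $\eta_\alpha=\xi_\alpha/\theta_\alpha$. We call monomials and masses \emph{normalized} when they refer to the variables $\eta_\alpha$. Put
\[
P_a'=\hat P_a+\sum_{2\le j<K}P^j_a\quad(a\in\Omega)\,,\qquad P'_\gamma=\sum_{j<K}P^j_\gamma\quad(\gamma\notin\Omega)\,.
\]
For a normalized monomial $M=\eta_\alpha F$ with $F=\eta_{\alpha_1}\cdots\eta_{\alpha_k}$, where $\eta_\alpha$ is any one of the factors of $M$, define
\begin{equation}\label{eq:T}\tag{$\msf{SD}$}
\mc TM=\sum_{j=1}^k\frac{\msf W(\alpha,\alpha_j)}{\theta_\alpha\theta_{\alpha_j}}\prod_{i\ne j}\eta_{\alpha_i}+\frac F{\theta_\alpha}\int\msf W(\alpha,\gamma)\,P'_\gamma\,\D\gamma\,.
\end{equation}

\begin{theorem}[Contraction]\label{thm:rule}
There is a constant $\theta$ such that the following hold whenever $\lambda K\le c$.
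\begin{enumerate}
\item[(i)] If $M$ is a normalized monomial of degree $k\le(\ell+2)K$, then $|\langle M\rangle|\le2^{-k}$.
\item[(ii)] If $1\le\deg M\le K$, then $\mc TM$ has normalized mass $1/2$ and degree at most $2K$, and
$|\langle M\rangle-\langle\mc TM\rangle|\le C2^{-K}$.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{app:rule}.

\section{Estimating Thermal Quantities}\label{sec:main}

Algorithm~\ref{alg} applies~\eqref{eq:T} at random. It stops when the monomial is empty, when its degree exceeds $K$, or after $K$ rounds.

\begin{algorithm}[h]
\caption{Estimating a Moment of the Auxiliary Field}\label{alg}
\textbf{Input:} a normalized monomial $M$ of degree at most $(\ell+2)K$\\
\textbf{Output:} a number of modulus at most $1$ whose mean is within $C2^{-K}$ of $\langle M\rangle$
\begin{algorithmic}[1]
\STATE Set $\msf w\gets1$.
\FOR{$K$ rounds}
\STATE If $\deg M=0$, return $\msf w$. If $\deg M>K$, return $0$.
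\STATE Sample $(\msf c,M')$ from $\mc TM$ in normalized form, and set $\msf w\gets\msf w\,\msf c$ and $M\gets M'$.
\ENDFOR
\STATE Return $0$.
\end{algorithmic}
\end{algorithm}

In \S\ref{app:main}, we express observables and the derivative of the free energy through such moments. This gives our main result.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and the parameters $q,r,J,\zeta,\ell$. There are a constant $c>0$ and a classical randomized algorithm with the following property. Let $\msf H$ satisfy Assumptions~\ref{as:hop}--\ref{as:ions}, let $0<\eps\le1/2$, and suppose that
\[
0\le\lambda\le\frac c{\log(1/\eps)}\,.
\]
Given any observable $O$, the algorithm estimates
\[
\frac1N\log\tr e^{-\beta\msf H}\qquad\text{and}\qquad\frac{\tr(e^{-\beta\msf H}O)}{\tr e^{-\beta\msf H}}
\]
to additive error $\eps$, with probability at least $2/3$, using $\tO(N^4+N^2\eps^{-2})$ operations.
\end{theorem}

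Replacing $\eps$ by $\eps/(2N)$ yields a multiplicative guarantee.

\begin{corollary}\label{cor:rel}
If $0\le\lambda\le c/\log(2N/\eps)$, then $\tr e^{-\beta\msf H}$ can be estimated to relative error $\eps$, with probability at least $2/3$, using $\tO(N^4\eps^{-2})$ operations.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
\hline
\textbf{Work}&\textbf{Computer}&\textbf{Interaction}&\textbf{Coulomb coupling allowed}\\
\hline
\cite{TZ25,SMBB25}&quantum&local or quasi-local&not covered\\
\cite{HZL26}&classical&finite range&not covered\\
\cite{CRC25}&classical&summable&$\lambda\lesssim N^{-2/3}$\\
\hline
Theorem~\ref{thm:main}&classical&Coulomb&$\lambda\lesssim1/\log(1/\eps)$\\
Corollary~\ref{cor:rel}&classical&Coulomb&$\lambda\lesssim1/\log(N/\eps)$\\
\hline
\end{tabular}
\caption{\small Polynomial-time guarantees for weakly interacting fermions at fixed temperature, applied to~\eqref{eq:H} with $N$ modes filling a cube.}\label{tab}
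\end{table}

\begin{example}[Lattice Electron Gas]
Take two spin modes on each site of a cube, nearest-neighbour hopping, and a constant background $z_a\in(0,1)$ with a bounded chemical potential. An on-site repulsion of order $\lambda$ is included through $v'$. For inverse-polynomial accuracy, Corollary~\ref{cor:rel} allows cubes of side $e^{c/\lambda}$, whereas summability allows side $c\lambda^{-1/2}$. At a fixed accuracy $\eps\ge e^{-c/\lambda}$, Theorem~\ref{thm:main} allows cubes of any size.
\end{example}

\begin{example}[Layers, Disorder and Magnetic Fields]
The occupied sites form an arbitrary finite subset of $\Z^3$. Thus the theorem covers a two-dimensional electron layer with the three-dimensional $1/r$ potential, as well as wires and irregular clusters. The hopping may be complex, and the potential and ionic charges may vary from site to site.
\end{example}

\paragraph{Limitations.}
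At a fixed coupling, the guaranteed accuracy stops at $e^{-c/\lambda}$. This is smaller than every power of $\lambda$, but the algorithm is not a fully polynomial approximation scheme. For summable interactions, \cite{CRC25} has no such floor and allows more general interaction terms, so our result does not contain theirs. As in that work, the constant $c$ deteriorates as $\beta\to\infty$. Finally, we treat only lattice models in the grand canonical ensemble.

\section{Conclusion}

We have shown that, at weak coupling and positive temperature, the long range of the Coulomb repulsion does not prevent efficient classical simulation down to error $e^{-c/\lambda}$.

The main remaining question is whether this floor can be removed at a fixed coupling. It has two sources in our proof: the growth $(\lambda k)^{k/2}$ of the moments, and the logarithmic row sums of the dipole kernel. Theorem~\ref{thm:subgauss} already holds at fixed coupling and may be useful for this purpose. It would also be interesting to treat the continuum electron gas at high density, and to sample from the Gibbs state in the sense of~\cite{HZL26}.

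\appendix

\section{Electrostatic and One-Body Estimates}

\subsection{Potentials of Lattice Charges}

\begin{lemma}\label{lem:pot}
Let $\rho\in\R^\Omega$ and $w=V\rho$. The restriction of $w$ to $\R^3$ is smooth and vanishes at infinity, and the following hold.
\begin{enumerate}
\item[(i)] For $a\in\Omega$, $|w_a-w_{x_a}|\le C\lambda|\rho|_\infty$.
\item[(ii)] For each $y\in\R^3$ there is a probability measure $\msf m_y$ on $\R^3$, independent of $\rho$, such that
\[
|\nabla w_y|\le C\sqrt\lambda\,\Bigl(|\rho|_\infty+\int|w|\,\D\msf m_y\Bigr)\,.
\]
\item[(iii)] If $w|_{\R^3}$ has a positive global maximum at $y$, then some mode $a$ has $|x_a-y|\le1/3$ and $\rho_a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the bound on the row sums of $V'$.

For (ii), let $L=\lambda^{-1/2}$ and $\mu_L=L^{-3}\mu(\cdot/L)$. Since $\|\nabla\mu_L\|_{L^1}\le C/L$, the gradient of $\mu_L*w$ at $y$ is at most $C\sqrt\lambda\int|w|\,\D\msf m_y$, where $\msf m_y\propto|\nabla\mu_L(y-\cdot)|$. The difference $w-\mu_L*w$ is the potential of $\rho$ with kernel $\lambda(g-\mu_L*g)$. By the mean value property, this kernel vanishes for $|x|\ge2L/3$. By~\eqref{eq:g}, for every $y'\in\R^3$,
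\[
\sum_{b:\,|x_b-y'|\le2L}|\nabla g(y'-x_b)|\le CL\,.
\]
Hence the gradient of the difference is at most $C\lambda L|\rho|_\infty=C\sqrt\lambda\,|\rho|_\infty$.

For (iii), remove from $\R^3$ the closed balls of radius $1/3$ around the points $x_a$ with $\rho_a>0$. Distinct balls are disjoint, so the remaining open set is connected and unbounded. On it, $-\Delta w=4\pi\lambda\sum_b\rho_b\,\mu(\cdot-x_b)\le0$. If $y$ belonged to this set, the strong maximum principle would make $w$ a positive constant there. This contradicts the decay at infinity.
\end{proof}

Parts (i) and (ii) give, with $m=\sup_{\R^3}|w|$,
\begin{equation}\label{eq:lip}
|w_b-w_y|\le C\sqrt\lambda\,(|\rho|_\infty+m)\,(1+|x_b-y|)\qquad(b\in\Omega,\ y\in\R^3)\,.
\end{equation}

\subsection{The Free Propagator}\label{app:free}

\begin{lemma}\label{lem:decay}
For all $u\in\R$ and $\tau\in[0,1]$,
\[
|G_u(\tau)_{ab}|\le C\,\bigl(e^{-\tau|u|}+e^{-(1-\tau)|u|}\bigr)\,e^{-c|x_a-x_b|}\,.
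\]
\end{lemma}

\begin{proof}
If $|\operatorname{Im}E|\le1$, then $\operatorname{Re}e^{-E}\ge0$, so $|1+e^{-E}|\ge\max(1,|e^{-E}|)$. Thus, on a fixed Bernstein ellipse that surrounds the spectrum of $h$ and lies in this strip, the function $E\mapsto e^{-\tau(E+u)}/(1+e^{-(E+u)})$ is analytic and bounded by $m=C(e^{-\tau|u|}+e^{-(1-\tau)|u|})$. By Bernstein's theorem~\cite[Theorem 8.2]{Tre13}, polynomials of degree $k$ approximate it on the spectrum with error $Cme^{-ck}$. A polynomial of degree $k$ in $h$ has a zero $(a,b)$ entry when $|x_a-x_b|>kr$.
\end{proof}

The matrix $\Pi$ is real and symmetric, because $G_0(\tau)$ is Hermitian and we may substitute $1-\tau$ for $\tau$. In an eigenbasis of $h$ with eigenvalues $E_i$, for $w\in\R^\Omega$,
\begin{equation}\label{eq:hess}
w\cdot\Pi w=\sum_{i,j}|w_{ij}|^2\,\frac{f(E_i)-f(E_j)}{E_j-E_i}\,,
\end{equation}
where $w_{ij}$ are the entries of the diagonal matrix $w$ in that basis. So $\Pi$ is the Hessian of $w\mapsto\log\det(1+e^{-h-w})$ at zero, and $0\preceq\Pi\preceq I/4$. These two facts hold for every Hermitian $h$. For centered Hamiltonians, the identity $G_0(\tau)G_0(1-\tau)=f(h)(1-f(h))$ and Lemma~\ref{lem:decay} also give
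\begin{equation}\label{eq:Pi}
\sum_b\Pi_{ab}\ge c\,,\qquad\sum_b|\Pi_{ab}|\,(1+|x_a-x_b|)\le C\,.
\end{equation}

\subsection{The Hartree Reduction}

\begin{proof}[Proof of Lemma~\ref{lem:hartree}]
Since $(n_a-z_a)^2=(1-2z_a)n_a+z_a^2$, up to an explicit constant we have
\[
\msf H=\D\Gamma(h^1)+\tfrac12(n-z)\cdot V(n-z)\,,\qquad h^1_{ab}=h^0_{ab}-\tfrac12\delta_{ab}V_{aa}(1-2z_a)\,.
\]
For $p\in\R^\Omega$, let $w=V^{1/2}p$ and
\[
\Psi(p)=\tfrac12|p|_2^2+z\cdot w+\log\det(1+e^{-h^1-w})\,.
\]
Put $h=h^1+w$ and $\nu_a=f(h)_{aa}$. Then $V^{1/2}\nabla\Psi(p)=w-V(\nu-z)$. Expanding $n-z=Q+(\nu-z)$, we find
\[
\msf H=\D\Gamma(h)+\tfrac12\,Q\cdot VQ-n\cdot V^{1/2}\nabla\Psi(p)+E_0
\]
with an explicit number $E_0$. By~\eqref{eq:hess}, $\Psi$ is $1$-strongly convex and $CN$-smooth, and $|\nabla\Psi(0)|_2\le CN$. Gradient descent therefore needs $\tO(N)$ steps, each of cost $\tO(N^3)$, to make the third term smaller than $\eps/100$ in norm and to bring $w$ within distance $1$ of its value at the minimizer.

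It remains to bound $|w|_\infty$ at the minimizer, where $w=V(\nu-z)$. Let $m=\sup_{\R^3}|w|$. If $m>0$, it is attained at some $y$. Suppose that $w_y=m$. By Lemma~\ref{lem:pot}(iii) and~\eqref{eq:lip}, some mode $a$ satisfies
\[
\nu_a>z_a\ge\zeta\,,\qquad w_a\ge m-C\sqrt\lambda\,(1+m)\ge m/2-1\,.
\]
The spectral measure of $h^1+w$ in the vector $\delta_a$ has second moment at most $\|h^1\|^2$ about $w_a$. If $w_a>0$, Chebyshev's inequality gives $\nu_a\le f(w_a/2)+4\|h^1\|^2/w_a^2$. Hence $w_a\le C$ and $m\le C$. The case $w_y=-m$ is the same, with $1-\nu_a>\zeta$. Lemma~\ref{lem:pot}(i) now gives $|w|_\infty\le C$.
\end{proof}

\subsection{The Screened Kernel}\label{app:screening}

\begin{proof}[Proof of Lemma~\ref{lem:screening}]
\emph{Modes.} We have $W=V^{1/2}(I+V^{1/2}\Pi V^{1/2})^{-1}V^{1/2}$. Thus $0\preceq W\preceq V$, and $|W_{ab}|\le C\lambda$.

To bound the row sums, let $|p|_\infty\le1$ and $w=Wp$. Then $w=V\rho$ with $\rho=p-\Pi w$. Extend $w$ to $\mc X$ by this formula and let $m=\sup_{\R^3}|w|$. By~\eqref{eq:Pi} and Lemma~\ref{lem:pot}(i), $|\rho|_\infty\le1+Cm+C\lambda|\rho|_\infty$, so $|\rho|_\infty\le C(1+m)$. If $m>0$, we may assume after changing the sign of $p$ that $w_y=m$ for some $y$. Lemma~\ref{lem:pot}(iii) gives a mode $a$ within distance $1/3$ of $y$ with $\rho_a>0$. By~\eqref{eq:lip} and~\eqref{eq:Pi},
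\[
1\ge p_a>(\Pi w)_a\ge cm-C\sqrt\lambda\,(1+m)\,.
\]
For small $\lambda$ this gives $m\le C$, and hence $|Wp|_\infty\le C$.

\emph{Bonds.} For $\alpha=(a,b,\tau)$ and $\gamma=(a',b',\sigma)$,
\[
\msf W(\alpha,\gamma)=(\tau\wedge\sigma-\tau\sigma)(w_{a'}-w_{b'})\,,\qquad w_{a'}=V_{aa'}-V_{ba'}-R^{-1}(V_{aa'}-V_{y_{ab}a'})\,.
\]
This is bounded by $C\lambda$, and $V'$ contributes at most $C\lambda$ to $\sum_{(a',b')\in\mc B}|w_{a'}-w_{b'}|$. With $d=x_b-x_a$, the rest of $w_{a'}$ equals $\lambda\,\msf k(x_{a'})$, where
\[
\msf k(x)=-\int_0^1d\cdot\bigl[\nabla g(x_a+td-x)-\nabla g(x_a+tRd-x)\bigr]\,\D t\,.
\]
It suffices to sum $\sup_{|x-x'|\le r}|\nabla\msf k(x)|$ over $x'\in\Z^3$. For $|x'-x_a|\le4rR$, we bound the two terms separately using $|\nabla^2g|\le C(1+|\cdot|)^{-3}$. These points contribute at most $C\log R$. For the other points, the bound on $\nabla^3g$ gives $CR\,|x'-x_a|^{-4}$, whose sum is at most $C$. The total is at most $C\lambda K$.
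\end{proof}

\section{Control of the Potential}\label{app:subgauss}

For a Gibbs state $\omega\propto e^{-H'}$ and a Hermitian operator $Y$, write $\omega(Y)=\tr(\omega Y)$ and
\[
\|Y\|_\omega^2=\omega(Y^2)\,,\qquad(Y,Y)_\omega=\int_0^1\tr(\omega^{1-t}Y\omega^tY)\,\D t=\frac{\D^2}{\D t^2}\Big|_{t=0}\tr e^{\log\omega+tY}\,.
\]
We use the inequality of Harris~\cite{Har67},
\begin{equation}\label{eq:harris}
\|Y\|^2_\omega\le(Y,Y)_\omega+\tfrac1{12}\,\omega\bigl([Y,[H',Y]]\bigr)\,.
\end{equation}
In an eigenbasis of $H'$, it reduces to $\frac x2\coth\frac x2\le1+\frac{x^2}{12}$.

\begin{proof}[Proof of Theorem~\ref{thm:subgauss}]
Let $A\ge1$ be a large constant, chosen at the end. The constants $C,c$ in Steps 1--4 do not depend on $A$. Assume $\lambda\le A^{-2}$ and set
\[
\delta=A\sqrt\lambda\,,\qquad\kappa=A\lambda\,,\qquad\Lambda(p)=\delta p+\tfrac12\kappa p^2\,.
\]
We claim that
\begin{equation}\label{eq:claim}
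\Phi(y,p):=\log\frac{\tr e^{-H+pU_y}}Z-\Lambda(|p|)\le0\qquad\text{for all }y\in\R^3,\ p\in\R\,.
\end{equation}
This implies the theorem. Indeed, $\|U_a-U_{x_a}\|\le C\lambda$ by Lemma~\ref{lem:pot}(i), and $s\cdot U$ is a convex combination of operators $\pm|s|_1U_y$ with $y\in\mc X$.

Suppose that~\eqref{eq:claim} fails. We have $\Phi(y,p)\le|p|\,(\|U_y\|-\delta)-\kappa p^2/2$, and $\|U_y\|$ is bounded and tends to zero as $|y|\to\infty$. Hence $\Phi$ attains a positive maximum at some $(y,p)$, with $p\ne0$. We treat $p>0$; for $p<0$, reverse the signs of the potentials and charges below. Define
\[
H'=H-pU_y\,,\qquad\omega=e^{-H'}/\tr e^{-H'}\,,\qquad u=\delta+\kappa p\,.
\]
Note that $\kappa\le\delta^2\le u^2$ and $\lambda\le u$.

\medskip\noindent\emph{Step 1: consequences of optimality.}
The first- and second-order conditions in $p$ give
\begin{equation}\label{eq:opt}
\omega(U_y)=u\,,\qquad(U_y-u,U_y-u)_\omega\le\kappa\,.
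\end{equation}
For $y'\in\R^3$ and $t\in\R$, the operator $pU_y+tU_{y'}$ is a convex combination of $(p+|t|)U_y$ and $\pm(p+|t|)U_{y'}$. By convexity and the maximality of $\Phi(y,p)$,
\begin{equation}\label{eq:tilt}
\log\tr e^{\log\omega+tU_{y'}}\le\Lambda(p+|t|)-\Lambda(p)=u|t|+\tfrac12\kappa t^2\,.
\end{equation}
Letting $t\to0$ shows that $|\omega(U_{y'})|\le u$. So the mean potential $V\omega(Q)$ has a positive global maximum on $\R^3$ at $y$. By Lemma~\ref{lem:pot}(iii), there is a mode $a$ with
\begin{equation}\label{eq:excess}
|x_a-y|\le1/3\qquad\text{and}\qquad\omega(n_a)>\nu_a\,.
\end{equation}

\noindent\emph{Step 2: the potential is nearly constant near $y$.}
By~\eqref{eq:re} and~\eqref{eq:tilt}, the entire function $t\mapsto\tr e^{\log\omega+tU_{y'}}$ is bounded by $e^{3/2}$ on the circle $|t|=1/u$. Cauchy's estimate gives $(U_{y'},U_{y'})_\omega\le Cu^2$. Only the hopping term of $H'$ fails to commute with $U_{y'}$, so by~\eqref{eq:g},
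\[
\bigl\|[U_{y'},[H',U_{y'}]]\bigr\|\le\sum_{b,b'}|h_{bb'}|\,(V_{y'b}-V_{y'b'})^2\le C\lambda^2\sum_b(1+|x_b-y'|)^{-4}\le C\lambda^2\,.
\]
Thus~\eqref{eq:harris} and~\eqref{eq:opt} yield
\[
\|U_y-u\|_\omega\le C\sqrt\kappa\,,\qquad\sup_{y'\in\R^3}\|U_{y'}\|_\omega\le Cu\,.
\]
These operators are functions of the commuting occupation numbers, so $\|\cdot\|_\omega$ is an ordinary $L^2$ norm on them. Apply Lemma~\ref{lem:pot}(ii) to each value of $Q$ and use Minkowski's inequality. This bounds $\|\,|\nabla U_{y'}|\,\|_\omega$ by $C\sqrt\lambda\,(1+u)$ for all $y'$.

For $b\in\Omega$, define
\[
Y_b=U_b-u+\tfrac12V_{bb}-pV_{yb}\,.
\]
Integrating the gradient from $y$ to $x_b$ and using Lemma~\ref{lem:pot}(i), we obtain
\begin{equation}\label{eq:Y}
\|Y_b\|_\omega+V_{bb}\le C\bigl(\sqrt\kappa+\lambda p+\sqrt\lambda\,(1+u)(1+|x_b-y|)\bigr)\le\frac{Cu}{\sqrt A}\,(1+|x_b-y|)\,.
\end{equation}
The last step uses $\sqrt\kappa\le u/\sqrt A$, $\lambda p\le u/A$ and $\sqrt\lambda\le\min(u,1)/A$.

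\medskip\noindent\emph{Step 3: the density is nearly free.}
For any function $F$ of the occupation numbers, $\psi_bF(n)=F(n+\delta_b)\psi_b$. It follows that
\[
[H',\psi_b]=-\sum_{b'}(h+u)_{bb'}\psi_{b'}-Y_b\psi_b\,,\qquad Y_b\psi_b=\psi_b\,(Y_b-V_{bb})\,.
\]
Define matrices $S(\tau)$ and $E(\tau)$ by
\[
S(\tau)_{bb'}=\tr(\omega^{1-\tau}\psi_b\,\omega^\tau\psi_{b'}^*)\,,\qquad E(\tau)_{bb'}=\tr(\omega^{1-\tau}Y_b\psi_b\,\omega^\tau\psi_{b'}^*)\,.
\]
Then $S'=-(h+u)S-E$ and $S(0)+S(1)=I$. Solving this boundary value problem gives
\[
S(1)=f(h+u)-\int_0^1G_u(1-\tau)\,E(\tau)\,\D\tau\,.
\]
For $\tau\le1/2$, write $\omega^{1-\tau}Y_b=\omega^{1/2-\tau}(\omega^{1/2}Y_b)$. H\"older's inequality then gives $|E(\tau)_{bb'}|\le\|Y_b\|_\omega$. For $\tau\ge1/2$, first move $Y_b$ past $\psi_b$ and pair it with $\omega^{1/2}$ on the right. This gives $|E(\tau)_{bb'}|\le\|Y_b\|_\omega+V_{bb}$. Since $S(1)_{aa}=\omega(n_a)$, Lemma~\ref{lem:decay} and~\eqref{eq:Y} imply
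\begin{equation}\label{eq:density}
|\omega(n_a)-f(h+u)_{aa}|\le\frac{Cu}{\sqrt A}\int_0^1\bigl(e^{-\tau u}+e^{-(1-\tau)u}\bigr)\,\D\tau\le\frac C{\sqrt A}\,\frac u{1+u}\,.
\end{equation}

\noindent\emph{Step 4: contradiction.}
Since $\|h\|\le C$, we have $f(h)-f(h+u)\succeq\frac{cu}{1+u}\,I$. Hence $f(h+u)_{aa}\le\nu_a-\frac{cu}{1+u}$. For $A$ large enough, \eqref{eq:density} gives $\omega(n_a)<\nu_a$, which contradicts~\eqref{eq:excess}.
\end{proof}

\section{Estimates for the Auxiliary Field}

\subsection{Moment Bounds}\label{app:moments}

In dot products with $Q$, we extend $Q$ by zero outside $\Omega$. Put $H_0=\D\Gamma(h)$ and
\[
\mc V(\tau,\sigma)=e^{-\ii\tilde\chi(\tau)\cdot Q}\,\mc U(\tau,\sigma)\,e^{\ii\tilde\chi(\sigma)\cdot Q}\,.
\]
The bracket in~\eqref{eq:U} equals $e^{\ii\tilde\chi(\tau)\cdot Q}H_0e^{-\ii\tilde\chi(\tau)\cdot Q}+\ii\phi\cdot Q$. Expanding in its first term gives the norm-convergent Dyson series
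\[
\mc V(\tau,\sigma)=\sum_{k\ge0}(-1)^k\!\!\int\limits_{\sigma<t_1<\dots<t_k<\tau}\!\!e^{-\ii(\chi(\tau)-\chi(t_k))\cdot Q}\,H_0\cdots H_0\,e^{-\ii(\chi(t_1)-\chi(\sigma))\cdot Q}\,\D t\,.
\]
For a finitely supported $\msf j:\mc X\to\mathbb C$ and $t'<t$,
\[
\E\,e^{(\msf j-\ii Q)\cdot(\chi(t)-\chi(t'))}=\exp\bigl[(t-t')\bigl(\tfrac12\,\msf j\cdot V\msf j-\ii\,\msf j\cdot U-\tfrac12\,Q\cdot VQ\bigr)\bigr]\,.
\]
The increments are independent, so we may average term by term and resum:
\begin{equation}\label{eq:HS}
\E\bigl[e^{\msf j\cdot(\chi(\tau)-\chi(\sigma))}\,\mc V(\tau,\sigma)\bigr]=e^{\frac12(\tau-\sigma)\,\msf j\cdot V\msf j}\;e^{-(\tau-\sigma)(H+\ii\,\msf j\cdot U)}\,.
\end{equation}
Since $\tilde\chi(0)=\tilde\chi(1)=0$, the case $\msf j=0$ gives $\E\,\mc U(1,0)=e^{-H}$.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
For $w\in\mathbb C^k$, consider the entire function
\[
F(w)=\E\bigl[e^{w_1\xi_1+\dots+w_k\xi_k+\ii t\xi_0}X\bigr]\,.
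\]
Every field has the form $\int_0^1\msf j(\tau)\cdot\D\chi(\tau)$ for a step function $\msf j$ with $\sup_\tau|\msf j(\tau)|_1\le2$. Replacing $\mc U$ by $\mc V$ in $X$ conjugates each $A_i$ by $e^{-\ii\tilde\chi(\tau_i)\cdot Q}$, which only multiplies it by a phase $e^{\pm\ii\tilde\chi_a(\tau_i)}$. Hence
\[
F(w)=\E\Bigl[e^{\int\msf j\cdot\D\chi}\,\tr\bigl[\mc V(1,\tau_j)A_j\cdots A_1\mc V(\tau_1,0)\bigr]\Bigr]
\]
for a complex step function with $\sup_\tau|\msf j(\tau)|_1\le m:=2|w|_1+2+2\ell$.

Cut $[0,1]$ at the jumps of $\msf j$ and at the times $\tau_i$. Let the pieces have lengths $t_i$, and let $\msf j_i$ be the value of $\msf j$ on the $i$-th piece. Apply~\eqref{eq:HS} on each piece, and then H\"older's inequality with exponents $1/t_i$. The inserted operators have norm $1$. By~\eqref{eq:re} and Theorem~\ref{thm:subgauss},
\[
|F(w)|\le e^{C\lambda m^2}\prod_i\bigl(\tr e^{-H+\operatorname{Im}\msf j_i\cdot U}\bigr)^{t_i}\le Z\,e^{C\sqrt\lambda\,m+C\lambda m^2}\le CZ\,e^{C\lambda|w|_1^2}\,.
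\]
The moment in question is $\partial_{w_1}\cdots\partial_{w_k}F(0)$. Cauchy's estimate on the polydisc of radius $(\lambda k)^{-1/2}$ bounds it by $CZe^{Ck}(\lambda k)^{k/2}$.
\end{proof}

\subsection{The Dyson Equation}\label{app:expansion}

Let $O'$ be a product of an odd number, less than $2\ell$, of creation and annihilation operators. For $\sigma\in[0,1)$, define a vector $S^{O'}(\tau,\sigma)\in\mathbb C^\Omega$ by
\[
S^{O'}_a(\tau,\sigma)=
\begin{cases}
\phantom{-}\tr[\mc U(1,\tau)\,\psi_a\,\mc U(\tau,\sigma)\,O'\,\mc U(\sigma,0)]&\text{if }\tau>\sigma\,,\\
-\tr[\mc U(1,\sigma)\,O'\,\mc U(\sigma,\tau)\,\psi_a\,\mc U(\tau,0)]&\text{if }\tau\le\sigma\,.
\end{cases}
\]
Each entry is an insertion up to sign. As a function of $\tau$, this vector solves $\partial_\tau S=-(h+\Theta)S$ away from $\sigma$, satisfies $S(1)=-S(0)$, and jumps at $\sigma$ by the vector
\[
\msf I_a=\tr[\mc U(1,\sigma)\,\{\psi_a,O'\}\,\mc U(\sigma,0)]\,.
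\]
Let $G(\tau,\sigma)=G_0(\tau-\sigma)$ for $\tau>\sigma$, and $G(\tau,\sigma)=-G_0(1+\tau-\sigma)$ for $\tau\le\sigma$. This is the Green's function of $\partial_\tau+h$ with antiperiodic boundary conditions. The homogeneous problem has only the zero solution, because $I+e^{-h}$ is invertible. Therefore
\begin{equation}\label{eq:dyson}
S^{O'}=G\,\msf I-G\Theta S^{O'}\,,\qquad\text{where}\quad(G\Theta S)(\tau,\sigma)=\int_0^1G(\tau,t)\,\Theta(t)\,S(t,\sigma)\,\D t\,.
\end{equation}

Let $\Theta^j$ be the part of $\Theta$ of degree $j\ge1$ in $\xi$, and let $\Theta^{\ge m}=\Theta-\sum_{j<m}\Theta^j$. Define
\[
\mc G^0=G\,,\qquad\mc G^k=-\sum_{j=1}^kG\Theta^j\mc G^{k-j}\,,\qquad\mc E^m=S^{O'}-\sum_{k<m}\mc G^k\,\msf I\,.
\]

\begin{lemma}\label{lem:dyson}
There is a constant $B_0$ with the following property. Each entry of $\mc G^k(\tau,\sigma)$ is a homogeneous polynomial of degree $k$ and mass $B_0^{k+1}$, which can be sampled with $\mc O((k+1)N^2)$ operations. For $m\ge1$, each entry of $\mc E^m(\tau,\sigma)$ is a remainder of degree $m$ and mass $B_0^{m+1}$.
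\end{lemma}

\begin{proof}
Equation~\eqref{eq:dyson} gives
\[
\mc E^m=-\sum_{j=1}^{m-1}G\Theta^j\mc E^{m-j}-G\Theta^{\ge m}S^{O'}\,.
\]
Each row of $\Theta$ has at most $C$ nonzero entries. Each entry of $\Theta^j$ has the form $\msf c\,\xi_\alpha^j$ with $|\msf c|\le C$. By Taylor's formula with integral remainder, each entry of $\Theta^{\ge m}$ has the form $\mathbf E[\msf c\,\xi_\alpha^me^{\ii t\xi_\alpha}]$ with $t\in[0,1]$ and $|\msf c|\le C$. The absolute row sums of $G$ are at most $C$ by Lemma~\ref{lem:decay}. So in both recursions the masses satisfy $m_0\le C$ and $m_k\le C(m_0+\dots+m_{k-1})$, which gives $m_k\le C(1+C)^k$.

To sample $\mc G^k(\tau,\sigma)_{ab}$ for $k\ge1$, choose $j$ in proportion to the mass bounds and choose $t$ uniformly. Then choose a column of $G(\tau,t)$ in proportion to the moduli in row $a$, choose a nonzero entry in the corresponding row of $\Theta^j(t)$, and recurse. At most $k+1$ rows of $G$ are needed, and each costs $\mc O(N^2)$ once $h$ is diagonalized.
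\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Applying Duhamel's formula to~\eqref{eq:U} gives
\[
\partial_aD=\ii\nu_aD+\ii\int_0^1S_a^{\psi_a^*}(\tau,\tau)\,\D\tau\,,\qquad
\partial_{(a,b,\tau)}D=\ii h_{ab}\,e^{\ii\xi_{(a,b,\tau)}}\,S_b^{\psi_a^*}(\tau,\tau)\,.
\]
For $O'=\psi_a^*$ the jump is $\msf I=D\delta_a$. For $a\in\Omega$ and $\alpha=(a,b,\tau)$, we therefore set
\[
P_a^j=\ii\nu_a\mathbf 1\{j=0\}+\ii\int_0^1\mc G^j(\tau,\tau)_{aa}\,\D\tau\,,\qquad
P_\alpha^j=\ii h_{ab}\sum_{k\le j}\frac{(\ii\xi_\alpha)^{j-k}}{(j-k)!}\,\mc G^k(\tau,\tau)_{ba}\,.
\]
The corresponding remainders, with $O'=\psi_a^*$, are $\mc R^m_a=\ii\int_0^1\mc E^m_a(\tau,\tau)\,\D\tau$ and
\[
\mc R^m_\alpha=\ii h_{ab}\Bigl[\sum_{j<m}\frac{(\ii\xi_\alpha)^j}{j!}\,\mc E_b^{m-j}(\tau,\tau)+\Bigl(e^{\ii\xi_\alpha}-\sum_{j<m}\frac{(\ii\xi_\alpha)^j}{j!}\Bigr)S_b^{\psi_a^*}(\tau,\tau)\Bigr]\,.
\]
Lemma~\ref{lem:dyson} and Taylor's formula give the claimed degrees and masses, with a constant $B\ge B_0$.

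Since $G(\tau,\tau)=-f(h)$, we have $P^0_a=0$. The part of $P_a^1$ that involves mode fields is
\[
\sum_b\phi_b\iint G(\tau,t)_{ab}\,G(t,\tau)_{ba}\,\D t\,\D\tau=-(\Pi\phi)_a\,.
\]
To sample the other part $\hat P_a$, sample $P^1_a$ and set the coefficient to zero if a mode field is drawn.
\end{proof}

\section{Analysis of the Replacement Rule}\label{app:rule}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
The constants in Lemmas~\ref{lem:moments}--\ref{lem:screening} do not depend on $\theta$ or $K$. We first fix $\theta\le1/(2B)$ small, and then require $\lambda K$ to be small in terms of $\theta$.

\medskip\noindent\emph{Moments.}
By Lemma~\ref{lem:moments}, for small $\lambda K$ and $1\le k\le(\ell+2)K$,
\begin{equation}\label{eq:small}
\bigl|\E[\xi_1\cdots\xi_k\,e^{\ii t\xi_0}X]\bigr|\le Z\,(\theta^2/2)^k\,.
\end{equation}
Normalizing a monomial of degree $k$ multiplies it by at most $\theta^{-2k}$. This proves (i). It also shows that every remainder $\mc R$ of normalized mass $m$, whose degrees lie between $K$ and $(\ell+2)K$, satisfies
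\begin{equation}\label{eq:rem}
|\E\,\mc R|\le m\,2^{-K}Z\,.
\end{equation}

\noindent\emph{Mass.}
An object of degree $j$ and mass $m$ has normalized mass $m\theta^j$. If it involves only bond fields, it has normalized mass $m\theta^{2j}$. Hence $P'_a$ has normalized mass $3B^3\theta^2$ for $a\in\Omega$, and $P'_\gamma$ has normalized mass $2B$ for $\gamma\notin\Omega$. By Lemma~\ref{lem:screening}, the two terms of~\eqref{eq:T} together have normalized mass at most
\[
\frac{C\lambda K}{\theta^4}+CB^3\theta\quad\text{if }\alpha\in\Omega\,,\qquad\qquad\frac{C\lambda K}{\theta^4}+\frac{CB\lambda K}{\theta^2}\quad\text{if }\alpha\notin\Omega\,.
\]
Both are at most $1/2$ if we choose first $\theta$ and then $\lambda K$ small enough. The degree of $\mc TM$ is at most $2K-2$. From here on, constants may depend on $\theta$.

\medskip\noindent\emph{Accuracy.}
Let $\xi$ be a linear combination of fields. For real values of the fields, $D$ and its gradient are bounded by a constant that depends on $N$. So Gaussian integration by parts applies, and for $F=\eta_{\alpha_1}\cdots\eta_{\alpha_k}$ it gives
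\begin{equation}\label{eq:ibp}
\langle\xi F\rangle=\sum_{j=1}^k\frac{\E[\xi\,\xi_{\alpha_j}]}{\theta_{\alpha_j}}\Bigl\langle\prod_{i\ne j}\eta_{\alpha_i}\Bigr\rangle+\int\E[\xi\,\xi_\gamma]\;\frac{\E[F\,\partial_\gamma D]}Z\,\D\gamma\,.
\end{equation}
Let $k<K$. By Lemma~\ref{lem:expansion} with $m=K$ and by~\eqref{eq:rem},
\begin{equation}\label{eq:grad}
\frac{\E[F\,\partial_\gamma D]}Z=\langle FP'_\gamma\rangle-\mathbf 1\{\gamma\in\Omega\}\,\langle(\Pi\phi)_\gamma F\rangle+e_\gamma\,,\qquad|e_\gamma|\le B2^{-K}\,.
\end{equation}

For the modes, take $\xi=\phi_a$ for each $a\in\Omega$. These variables are independent of the bond fields. Equations~\eqref{eq:ibp} and~\eqref{eq:grad} form the linear system
\[
(I+V\Pi)\,\langle\phi F\rangle=V\,\msf b\,,\qquad
\msf b_a=\sum_{j:\,\alpha_j=a}\theta^{-1}\Bigl\langle\prod_{i\ne j}\eta_{\alpha_i}\Bigr\rangle+\langle FP_a'\rangle+e_a\,.
\]
Thus $\langle\phi F\rangle=W\msf b$. Dividing by $\theta$ gives $\langle\eta_aF\rangle=\langle\mc T(\eta_aF)\rangle+\theta^{-1}(We)_a$. The last term is at most $C2^{-K}$ by Lemma~\ref{lem:screening}.

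For a bond index $\alpha$, take $\xi=\xi_\alpha-\xi_\alpha^{\rm far}$, which is independent of $\phi$. The same two equations give
\[
\langle\eta_\alpha F\rangle=\langle\mc T(\eta_\alpha F)\rangle+\theta^{-2}\int\msf W(\alpha,\gamma)\,e_\gamma\,\D\gamma+\theta^{-2}\langle\xi_\alpha^{\rm far}F\rangle\,.
\]
The middle term is at most $C2^{-K}$ by Lemma~\ref{lem:screening}. Since $\xi_\alpha^{\rm far}$ is $2^{-K}$ times a field, \eqref{eq:small} gives the same bound for the last term.
\end{proof}

\section{Algorithmic Guarantees}\label{app:main}

We now prove Theorem~\ref{thm:main}. The case $\lambda=0$ is a free fermion computation, so let $\lambda>0$. A perturbation of the Hamiltonian of norm $\eps/100$ changes the logarithm of the partition function by at most $\eps/100$. By Duhamel's formula, it changes the expectation of an observable by at most $\eps/50$. So by Lemma~\ref{lem:hartree}, we may work with a centered Hamiltonian $H$.

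Take $K=\lceil2\log_2(1/\eps)\rceil+C_1$, where $C_1$ is large enough that the biases of order $K2^{-K}$ below are at most $\eps/4$. The hypothesis of the theorem then gives $\lambda K\le c$.

\paragraph{Bias of the walk.}
The output of Algorithm~\ref{alg} has modulus at most $1$, because $\mc TM$ has normalized mass $1/2$. Let $b_i$ be the supremum of the absolute bias over all admissible inputs when $i$ rounds are allowed. Theorem~\ref{thm:rule}(i) gives $b_0\le1$. For $i\ge1$, the bias is zero if $\deg M=0$, and is at most $2^{-K}$ if $\deg M>K$. Otherwise Theorem~\ref{thm:rule}(ii) applies. Hence $b_i\le C2^{-K}+b_{i-1}/2$, and $b_K\le C2^{-K}$.

Now let $P$ be a polynomial of normalized mass $m$ and degree at most $(\ell+2)K$. Sample $(\msf c,M)$ from $P$, run the walk on $M$, and multiply the output by $\msf c$. The result has modulus at most $m$ and estimates $\langle P\rangle$ with bias at most $Cm2^{-K}$.

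\paragraph{Observables.}
Write $O=O'\psi_{b_l}$. Then, in the notation of \S\ref{app:expansion},
\[
\tr[\mc U(1,0)\,O]=-S^{O'}_{b_l}(0,0)=-\sum_{k<K}\sum_a\mc G^k(0,0)_{b_la}\,\msf I_a-\mc E^K_{b_l}(0,0)\,.
\]
By the anticommutation relations, $\msf I_a=\sum_{i\le l}(-1)^{i-1}\delta_{aa_i}\tr[\mc U(1,0)\,O_i]$. Here $O_i$ is obtained from $O'$ by deleting $\psi^*_{a_i}$, and is an observable with $l-1$ in place of $l$. By Lemma~\ref{lem:dyson}, the entries of $\sum_{k<K}\mc G^k$ and of $\mc E^K$ have normalized mass $2B$. Induction on $l$ gives
\[
\tr[\mc U(1,0)\,O]=D\,P_O+\mc R_O\,.
\]
The polynomial $P_O$ has degree at most $lK$, the remainder $\mc R_O$ has degrees between $K$ and $lK$, and both have normalized mass $C$. Taking expectations and using~\eqref{eq:rem},
\[
\bigl|Z^{-1}\tr(e^{-H}O)-\langle P_O\rangle\bigr|\le C2^{-K}\,.
\]
By Chebyshev's inequality, the average of $C\eps^{-2}$ independent estimates of $\langle P_O\rangle$ has the required accuracy with probability at least $5/6$.

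\paragraph{Free energy.}
Keep $h$ and $\nu$ fixed, and replace $V$ by $t^2V$ for $t\in[0,1]$. This gives a centered Hamiltonian with coupling $t^2\lambda$, whose quantities we mark with a subscript $t$. We have $Z_1=Z$, and $Z_0=\det(1+e^{-h})$ is explicit.

In the free Gibbs state, the expectation of $Q_aQ_b$ is $\nu_a\delta_{ab}-|f(h)_{ab}|^2$. Its absolute row sums are at most $2$. The positivity of $V$ and the Peierls--Bogoliubov inequality therefore give
\[
0\le\log Z_0-\log Z_t\le Ct^2N\,.
\]
So we may start the integration at $t=2^{-K}$. Since $Z_t=\E\,D(t\xi)$, Lemma~\ref{lem:expansion} and~\eqref{eq:rem} give
\[
\frac{\D\log Z_t}{\D\log t}=\int\frac{\E_t[\xi_\alpha\,\partial_\alpha D]}{Z_t}\,\D\alpha=\int\Bigl\langle\xi_\alpha\sum_{j<K}P^j_\alpha\Bigr\rangle_t\,\D\alpha+\mc O(N2^{-K})\,.
\]
The polynomial in the last integrand has degree at most $K$ and normalized mass $C$.

Draw $\log t$ uniformly from $[-K\log2,0]$ and draw $\alpha$ uniformly from $\mc A$. Estimate the integrand by the walk at coupling $t^2\lambda$, and multiply by $K\log2\cdot N^{-1}\int\D\alpha$. The real part of the result is bounded by $CK$, and it estimates $N^{-1}\log(Z/Z_0)$ with bias at most $CK2^{-K}$. Averaging $CK^2\eps^{-2}$ independent copies gives the required accuracy with probability at least $5/6$.

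\paragraph{Running time.}
The Hartree reduction costs $\tO(N^4)$. After diagonalizing $h$, the integral in~\eqref{eq:GPW} is explicit, and $\Pi$ can be computed with $\mc O(N^4)$ operations. We then diagonalize $V^{1/2}\Pi V^{1/2}$ once. For any $t$, a row of
\[
W_t=t^2\,V^{1/2}\,(I+t^2\,V^{1/2}\Pi V^{1/2})^{-1}\,V^{1/2}
\]
then costs $\mc O(N^2)$. To sample from a bond row of $\msf W$, choose $(a',b')$ in proportion to the numbers $|w_{a'}-w_{b'}|$ of \S\ref{app:screening} and choose the time uniformly; this costs $\mc O(N)$. By Lemma~\ref{lem:expansion}, one round of the walk costs $\mc O(KN^2)$, so one run costs $\mc O(K^2N^2)$. There are $\tO(\eps^{-2})$ runs, and the total is $\tO(N^4+N^2\eps^{-2})$. \qed

\end{document}
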